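\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Fo}{\mathscr{F}_o(\Gamma)}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[The left-harmonic core]{Stationary measures on spaces of quasimorphisms: a short proof of a theorem of Bj\"orklund and Hartnick}
\author{Claude}
\date{Autonomous unpublished manuscript}

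\begin{abstract}
Bj\"orklund and Hartnick showed that the left-harmonic quasimorphisms in a given equivalence class carry exactly one stationary probability measure, that this measure defines a boundary, and that all stationary measures on hulls of quasimorphisms in the class factor onto it. We give a short proof, whose two main steps are an application of Fatou's lemma and a telescoping sum. The proof also provides an explicit Borel factor map which does not depend on the stationary measure.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the main theorem of Bj\"orklund and Hartnick \cite{BH23} on stationary measures on spaces of quasimorphisms. The theorem has its origin in the theory of approximate lattices, but its statement involves only a countable group and a random walk.

\subsection{From approximate lattices to quasimorphisms}
Uniform approximate lattices \cite{BH18} generalize cocompact lattices. The role of the homogeneous space is played by an orbit closure called the hull. By work of Hrushovski and Machado such a hull may fail to carry an invariant probability measure (see \cite[Section 1.1]{BH23}), which makes it natural to look for stationary ones. For approximate lattices obtained by twisting with a quasimorphism, Bj\"orklund and Hartnick reduced this problem to the following dynamical system, which is our only concern here.

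Let $\Gamma$ be a countable group and let $\Fo$ be the space of functions $\phi: \Gamma \to \bR$ with $\phi(e) = 0$, with the topology of pointwise convergence. The formula
\[
(g.\phi)(x) := \phi(xg) - \phi(g) \qquad (g, x \in \Gamma)
\]
defines an action of $\Gamma$ on $\Fo$ by continuous linear maps. The \emph{hull} $\Delta_\phi$ is the closure of the orbit $\Gamma.\phi$. A function $\phi$ is a \emph{quasimorphism} if its \emph{defect}
\[
D(\phi) := \sup_{x,g \in \Gamma} |\phi(xg) - \phi(x) - \phi(g)|
\]
is finite.

\subsection{Stationary measures and the left-harmonic core}\label{SubsecSetting}
Let $p$ be a symmetric probability measure on $\Gamma$ with generating support, and let $\phi_o \in \Fo$ be a $p$-integrable quasimorphism. A function $f$ on $\Gamma$ is \emph{left-harmonic} if $Pf = f$, where
\[
Pf(x) := (p * f)(x) = \sum_{s \in \Gamma} p(s) f(sx).
\]
We consider the Borel subsets of $\Fo$ given by
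\begin{align*}
[\phi_o] &:= \{\phi \in \Fo \mid \|\phi - \phi_o\|_\infty < \infty\},\\
\cL_p(\phi_o) &:= \{\psi \in [\phi_o] \mid P\psi = \psi\}.
\end{align*}

\begin{definition}[{\cite[Construction 4.1]{BH23}}]
The \emph{left-harmonic core} of $\phi_o$ is
\[
\cC_p(\phi_o) := \bigcap_{\psi \in \cL_p(\phi_o)} \Delta_\psi.
\]
\end{definition}

Our goal is the following result, which contains \cite[Theorem 1.12]{BH23} and its more detailed versions \cite[Theorems 4.2 and 5.2]{BH23}.

\begin{theorem}\label{ThmMain}
In the setting above the following hold.
\begin{enumerate}[(i)]
\item All $p$-stationary probability measures on $\cL_p(\phi_o)$ are supported on $\cC_p(\phi_o)$.
\item The core $\cC_p(\phi_o)$ is compact and non-empty, and it carries exactly one $p$-stationary probability measure $\nu_{\phi_o}$.
\item $(\cC_p(\phi_o), \nu_{\phi_o})$ is a $(\Gamma,p)$-boundary. It is non-trivial if $\phi_o$ is not at bounded distance from a homomorphism.
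\item There are a $\Gamma$-invariant Borel set $X_o \subset [\phi_o]$ and a $\Gamma$-equivariant Borel map $\pi: X_o \to \cC_p(\phi_o)$ such that
\[
\nu(X_o) = 1 \quad \text{and} \quad \pi_*\nu = \nu_{\phi_o}
\]
for every $p$-stationary probability measure $\nu$ on $[\phi_o]$, and in particular for every such measure on $\Delta_{\phi_o}$.
\end{enumerate}
\end{theorem}

Part (iv) is slightly stronger than in \cite{BH23}, where the factor map is universally measurable, and is shown to be Borel on a conull set which depends on $\nu$.

\subsection{Retraction and convergence}
The theorem follows in a few lines from the next two propositions. The first one shows in particular that $\cL_p(\phi_o) \neq \emptyset$.

\begin{proposition}[Retraction]\label{PropRetraction}
The pointwise limits
\[
H\phi := \lim_{k \to \infty} P^k\Big(\limsup_{n \to \infty} P^n \phi\Big) \qquad (\phi \in [\phi_o])
\]
exist, and $\pi(\phi) := H\phi - H\phi(e)$ defines a $\Gamma$-equivariant Borel retraction $\pi: [\phi_o] \to \cL_p(\phi_o)$.
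\end{proposition}

In the second one, $(Z_n)$ denotes the random walk with step distribution $p$ and $Z_\infty$ denotes its limit in the Poisson boundary $(B,m)$.

\begin{proposition}[Convergence]\label{PropConvergence}
There is a $\Gamma$-equivariant Borel map $\beta$ from an invariant conull Borel subset of $B$ to $\Fo$ such that for each $\psi \in \cL_p(\phi_o)$,
\[
\lim_{n \to \infty} Z_n.\psi = \beta(Z_\infty) \quad \text{almost surely.}
\]
\end{proposition}

\subsection{Relation to earlier work}
The only previous proof known to us is the one in \cite{BH23}. It treats uniqueness, the boundary property and the factor map by three separate arguments. Uniqueness is obtained from ergodic joinings, a theorem of Zimmer on bounded cocycles, an ergodic theorem for stationary actions and the invariance of bounded harmonic functions on stationary spaces. The boundary is obtained by constructing a strict cocycle over the Poisson boundary and locating its essential image. The factor map is built from a Mokobodzki mean, for which Martin's axiom is assumed; the authors indicate that with additional work Koml\'os' theorem can be used instead.

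Here Proposition \ref{PropConvergence} gives Parts (i)--(iii) at once, and Proposition \ref{PropRetraction} then gives Part (iv). No ergodicity, joinings or invariant means appear. Beyond basic measure theory and topology we use only the Markov--Kakutani theorem and the standard properties of the Poisson boundary recalled in Section \ref{SecBoundary}.

Several ingredients have precedents. Harmonic representatives of quasimorphisms go back to Burger and Monod \cite{BM}, and were studied further in \cite{BH11}. These constructions use linear averaging, as do the usual projections onto bounded harmonic functions (see e.g.\ \cite[Section 2]{Gournay}). Our observation is that $\pi$ need not be linear. This allows us to combine two classical devices: upper limits, which are familiar from the study of cohomological equations (surveyed in \cite{Lyubich}), and the least harmonic majorant of a subharmonic function. Concerning Proposition \ref{PropConvergence}, the idea of taking boundary values of a bi-harmonic quasimorphism is from \cite[Section 4]{BH11} and \cite[Section 4.4]{BH23}. We pass from this single starting point to all of $\cL_p(\phi_o)$ by a telescoping sum of squares, which is borrowed from the work of Guivarc'h and Raugi on random matrix products \cite{GR}; see also \cite[Chapter II]{BL}.

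\subsection{Organization of the article}
Section \ref{SecBoundary} fixes our conventions on boundaries. Proposition \ref{PropRetraction} is proved in Section \ref{SecRetraction} and Proposition \ref{PropConvergence} in Section \ref{SecConvergence}. In Section \ref{SecStationary} we deduce Theorem \ref{ThmMain}. The notation of Subsection \ref{SubsecSetting} remains in force, and we abbreviate $\cL := \cL_p(\phi_o)$ and $\cC := \cC_p(\phi_o)$.

\section{Preliminaries on Poisson boundaries}\label{SecBoundary}

We equip $\Gamma^{\bN}$ with the measure $p^{\otimes \bN}$ and the shift $S$, and set $Z_n(\omega) := \omega_1 \cdots \omega_n$. Since $p$ is symmetric with generating support, every $g \in \Gamma$ satisfies $p^{*k}(g) > 0$ for some $k \geq 1$. A probability measure $\nu$ on a Borel $\Gamma$-space is \emph{$p$-stationary} if $p * \nu = \nu$. In this case $\nu \geq p^{*k}(g)\, g_*\nu$ for all $k$ and $g$, so $\nu$ is quasi-invariant.

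The \emph{Poisson boundary} of $(\Gamma,p)$ is a standard Borel $\Gamma$-space $B$ with a $p$-stationary probability measure $m$. It comes with a Borel map $Z_\infty: \Gamma^{\bN} \to B$ of law $m$, which has the following classical properties (see \cite{KV, Kaimanovich}):
\begin{enumerate}
\item[(P1)] $Z_\infty(\omega) = \omega_1.Z_\infty(S\omega)$ almost surely.
\item[(P2)] Let $F: \Gamma \to \bR$ be bounded and \emph{right-harmonic}, i.e.\ $F(g) = \sum_s p(s)F(gs)$ for all $g$. Then there is a Borel function $f: B \to \bR$ such that $F(Z_n) \to f(Z_\infty)$ almost surely.
\end{enumerate}
A \emph{$(\Gamma,p)$-boundary} is the image of $(B,m)$ under an equivariant Borel map, where as usual $B$ may be replaced by an invariant conull Borel subset. It is \emph{trivial} if its measure is the Dirac mass at a fixed point.

\section{Hulls and harmonic quasimorphisms}\label{SecRetraction}

In this section it is convenient to drop the normalization at $e$ and to work in $V := \phi_o + \ell^\infty(\Gamma)$. This space consists of quasimorphisms, and it is stable under right translations and under the addition of constants. Every $f \in V$ is $p$-integrable and satisfies
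\[
|f(s_1 \cdots s_n x)| \leq |f(s_1)| + \dots + |f(s_n)| + |f(x)| + nD(f).
\]
Hence the sums $P^nf(x) = \bE[f(Z_nx)]$ converge absolutely.

\subsection{Convex hulls of orbits}
We need a convex version of the elementary facts in \cite[Proposition 3.3 and Construction 4.1]{BH23}.

\begin{lemma}\label{LemmaHull}
For $\phi \in [\phi_o]$, the closed convex hull $K_\phi$ of $\Gamma.\phi$ is a compact $\Gamma$-invariant subset of $[\phi_o]$. If $\phi \in \cL$, then $K_\phi \subset \cL$.
\end{lemma}

\begin{proof}
The set $K_\phi$ is invariant because $\Gamma$ acts by continuous linear maps. By definition of the defect, the orbit of $\phi$ lies in the compact convex set
\[
Q := \{\chi \in \Fo \mid \|\chi - \phi\|_\infty \leq D(\phi)\} \subset [\phi_o],
\]
and hence so does $K_\phi$. The convex set $Q \cap \cL$ is closed by dominated convergence. If it contains $\phi$, then it contains $\Gamma.\phi$, since $P$ commutes with right translations and fixes constants.
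\end{proof}

\subsection{The harmonic retraction}

\begin{proof}[Proof of Proposition \ref{PropRetraction}]
Since $|\phi_o(g) + \phi_o(g^{-1})| \leq D(\phi_o)$ and $p^{*n}$ is symmetric, we have $|\bE[\phi_o(Z_n)]| \leq \frac12 D(\phi_o)$. Consequently $\|P^n\phi_o - \phi_o\|_\infty \leq \frac32 D(\phi_o)$, and thus
\begin{equation}\label{EqBound}
\|P^nf - \phi_o\|_\infty \leq \|f - \phi_o\|_\infty + \tfrac32 D(\phi_o) \qquad (f \in V,\ n \geq 1).
\end{equation}

Let $f \in V$ and set $\bar f := \limsup_n P^nf$. By \eqref{EqBound} we have $\bar f \in V$, and for fixed $x$ the functions $s \mapsto P^nf(sx)$ are dominated by a single $p$-integrable function. Fatou's lemma therefore gives
\[
\bar f = \limsup_{n \to \infty} P(P^nf) \leq P\bar f.
\]
Since $P$ preserves order, the sequence $(P^k\bar f)$ is non-decreasing. By \eqref{EqBound}, now applied to $\bar f$, its limit $Hf$ belongs to $V$. By monotone convergence, $P(Hf) = Hf$. Thus $\pi(\phi) = H\phi - H\phi(e)$ lies in $\cL$ for every $\phi \in [\phi_o]$, and clearly $\pi(\phi) = \phi$ if $\phi \in \cL$.

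The map $\pi$ is Borel, because each coordinate of $\pi(\phi)$ arises from the coordinates of $\phi$ by countable linear combinations, upper limits and limits of sequences. Finally, $P$ and pointwise upper limits commute with right translations and with the addition of constants, hence so does $H$. This shows that $H(g.\phi)(x) = H\phi(xg) - \phi(g)$, and therefore
\[
\pi(g.\phi)(x) = H\phi(xg) - H\phi(g) = (g.\pi(\phi))(x). \qedhere
\]
\end{proof}

\section{Random walks on spaces of left-harmonic quasimorphisms}\label{SecConvergence}

\subsection{Contraction}
Any two elements of $\cL$ differ by a bounded left-harmonic function. The following lemma thus says that the random walk on $\cL$ forgets its starting point.

\begin{lemma}\label{LemmaContraction}
If $h \in \Fo$ is bounded and left-harmonic, then $Z_n.h \to 0$ almost surely.
\end{lemma}

\begin{proof}
Set $a_n := \bE[h(Z_n)^2]$ and let $k \geq 1$. Since $P^kh = h$, expanding the square gives
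\[
\sum_{x \in \Gamma} p^{*k}(x)\big(h(xg) - h(g)\big)^2 = \sum_{x \in \Gamma} p^{*k}(x)h(xg)^2 - h(g)^2 \qquad (g \in \Gamma).
\]
We put $g = Z_n$, take expectations and sum over $n \leq N$ to obtain
\[
\sum_{x \in \Gamma} p^{*k}(x)\, \bE\Big[\sum_{n=1}^N (Z_n.h)(x)^2\Big] = \sum_{n=1}^N (a_{n+k} - a_n) = \sum_{j=1}^k (a_{N+j} - a_j).
\]
The right-hand side is at most $k\|h\|_\infty^2$ for all $N$. Given $x \in \Gamma$, choose $k$ with $p^{*k}(x) > 0$. Then $\sum_n (Z_n.h)(x)^2$ has finite expectation, so $(Z_n.h)(x) \to 0$ almost surely. As $\Gamma$ is countable, the lemma follows.
\end{proof}

\subsection{The boundary map}
It now suffices to find one starting point whose trajectory converges.

\begin{proof}[Proof of Proposition \ref{PropConvergence}]
By Proposition \ref{PropRetraction} and Lemma \ref{LemmaHull}, the set $K := K_{\pi(\phi_o)}$ is a non-empty compact convex invariant subset of $\cL$. Every coordinate is bounded on $K$, so $\chi \mapsto \sum_s p(s)\, s.\chi$ is a continuous affine self-map of $K$. By the Markov--Kakutani theorem it has a fixed point $\psi_o \in K$.

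For each $x \in \Gamma$ the function $g \mapsto (g.\psi_o)(x)$ is bounded. It is also right-harmonic, since
\[
\sum_{s \in \Gamma} p(s)\, gs.\psi_o = g.\Big(\sum_{s \in \Gamma} p(s)\, s.\psi_o\Big) = g.\psi_o.
\]
Applying (P2) in each coordinate we obtain a Borel map $\beta: B \to \Fo$ with $Z_n.\psi_o \to \beta(Z_\infty)$ almost surely. For any $\psi \in \cL$, Lemma \ref{LemmaContraction} then yields
\[
Z_n.\psi = Z_n.\psi_o + Z_n.(\psi - \psi_o) \longrightarrow \beta(Z_\infty) \quad \text{almost surely.}
\]

For equivariance we let $n \to \infty$ in $Z_{n+1}(\omega).\psi_o = \omega_1.(Z_n(S\omega).\psi_o)$ and use (P1) to get
\[
\beta(\omega_1.Z_\infty(S\omega)) = \omega_1.\beta(Z_\infty(S\omega)) \quad \text{almost surely.}
\]
The pair $(\omega_1, Z_\infty(S\omega))$ has law $p \otimes m$. Hence $\beta(s.b) = s.\beta(b)$ for all $s \in \supp(p)$ and all $b$ in a conull Borel set $B_1$. The set $\bigcap_{g \in \Gamma} g.B_1$ is invariant and conull, and $\beta$ is equivariant on it because $\supp(p)$ generates $\Gamma$.
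\end{proof}

\section{Classification of stationary measures}\label{SecStationary}

Let $\pi$ and $\beta$ be as in Propositions \ref{PropRetraction} and \ref{PropConvergence}. We set $\nu_{\phi_o} := \beta_*m$. This is the law of $\beta(Z_\infty)$, and it is $p$-stationary because $\beta$ is equivariant.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
(i) and (ii). Since $\cL \neq \emptyset$, Lemma \ref{LemmaHull} shows that $\cC$ is a compact invariant subset of $\cL$. For each $\psi \in \cL$, the point $\beta(Z_\infty) = \lim_n Z_n.\psi$ lies almost surely in the closed set $\Delta_\psi$, whence $\supp(\nu_{\phi_o}) \subset \Delta_\psi$. Thus $\supp(\nu_{\phi_o}) \subset \cC$. As $\Fo$ is second countable, we get $\nu_{\phi_o}(\cC) = 1$, and in particular $\cC \neq \emptyset$.

Now let $\nu$ be any $p$-stationary probability measure on $\cL$, and let $u: \Fo \to \bR$ be bounded and continuous. By stationarity, Proposition \ref{PropConvergence} and dominated convergence,
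\[
\int u \, d\nu = \int_{\cL} \bE[u(Z_n.\psi)] \, d\nu(\psi) \longrightarrow \bE[u(\beta(Z_\infty))] = \int u \, d\nu_{\phi_o}.
\]
Hence $\nu = \nu_{\phi_o}$, which proves both parts.

(iii) The set $\beta^{-1}(\cC)$ is invariant and conull, and the restriction of $\beta$ to this set exhibits $(\cC, \nu_{\phi_o})$ as a $(\Gamma,p)$-boundary. If this boundary is trivial, then $\cC \subset [\phi_o]$ contains a fixed point $\psi$. Then $\psi(xg) - \psi(g) = \psi(x)$ for all $x,g \in \Gamma$, so $\psi$ is a homomorphism at bounded distance from $\phi_o$.

(iv) The set $X_o := \pi^{-1}(\cC)$ is invariant and Borel. If $\nu$ is a $p$-stationary probability measure on $[\phi_o]$, then $\pi_*\nu$ is one on $\cL$. By the uniqueness just proved, $\pi_*\nu = \nu_{\phi_o}$, and so $\nu(X_o) = \nu_{\phi_o}(\cC) = 1$. This covers measures on the hull, since $\Delta_{\phi_o} \subset [\phi_o]$ by Lemma \ref{LemmaHull}.
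\end{proof}

\begin{remark}[The core as a topological boundary]
Every non-empty compact invariant subset of $\cL$ contains a hull, and hence contains $\cC$. Thus $\cC$ is minimal and equal to $\supp(\nu_{\phi_o})$. Moreover, for any probability measure $\mu$ on $\cC$, Proposition \ref{PropConvergence} and Fubini's theorem give $(Z_n)_*\mu \to \delta_{\beta(Z_\infty)}$ almost surely. The action of $\Gamma$ on $\cC$ is therefore also strongly proximal.
\end{remark}

\end{document}
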